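\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ov}{\mathrm{ov}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\wh}{\widehat}
\newcommand{\boxit}[1]{\par\medskip\noindent\fbox{\parbox{0.97\textwidth}{#1}}\par\medskip}

\title{List-Decodable Gaussian Estimation in Polynomial Time\\ from Density Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

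\begin{document}
\maketitle

\begin{abstract}
In {\em list-decodable Gaussian estimation}, an $\alpha$-fraction of a distribution on $\R^n$ is an unknown Gaussian, the rest is arbitrary, and the goal is a short list of Gaussians that includes an approximation of the unknown one. When only samples are available, Statistical Query (SQ) lower bounds indicate that the optimal error for the mean requires super-polynomial time, and that learning the covariance requires time $n^{\poly(1/\alpha)}$. We show that both barriers disappear if the learner can also evaluate the density of the corrupted data, even crudely.

\medskip
\noindent{\bf List Decoding from Density Queries.} Our algorithm takes $O(1/\alpha)$ samples and runs in time polynomial in $n$, $1/\alpha$, and the logarithm of the range of the eigenvalues of the covariance. It returns $O(1/\alpha)$ Gaussians, one of which is within total variation distance $1-\alpha^{O(1)}$ of the target. For known covariance it attains the optimal error $O(\sqrt{\log(1/\alpha)})$ for the mean. The density may be unnormalized, wrong by $\poly(1/\alpha)$ factors, and too small on a small constant fraction of the inliers.

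\medskip
\noindent{\bf Consequences without Queries.} List decoding with these guarantees reduces in polynomial time to improper density estimation of the corrupted distribution. Moreover, if it is hard for distributions given by sampling circuits, then auxiliary-input one-way functions exist.

\medskip
The main new tool is a way to learn a covariance matrix by observing a single hidden inlier at adaptively chosen precisions, so that the outliers have one budget of $O(\log(1/\alpha))$ for all rounds together.
\end{abstract}

\section{Introduction}

\subsection{Background}

We consider the task of recovering a high-dimensional Gaussian from data that is mostly adversarial, and we ask what makes this task computationally hard.

\boxit{{\bf Problem 1: List-Decodable Gaussian Estimation.} Let $p=\alpha N+(1-\alpha)E$, where $0<\alpha\le 1/2$, $N=\cN(\mu,\Sigma)$ is an unknown Gaussian on $\R^n$, and $E$ is arbitrary. Output a short list of Gaussians, at least one of which is close to $N$.}

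A list is unavoidable, since $p$ may be a uniform mixture of $1/\alpha$ unrelated Gaussians. We measure closeness by the {\em overlap} $\ov(G,N)=\int\min(G,N)=1-\dtv(G,N)$. An overlap of $\alpha^{O(1)}$ gives dimension-free bounds on the errors in both parameters. For example, it determines $\Sigma$ up to a factor $\poly(1/\alpha)$ in every direction, and if both covariances equal $I$ it determines $\mu$ up to distance $O(\sqrt{\log(1/\alpha)})$. Problem 1 includes list-decodable mean estimation, covariance estimation, and linear regression with Gaussian covariates.

\subsection{The Computational Barrier}

For $\Sigma=I$, Diakonikolas, Kane, and Stewart~\cite{DKS18} proved that the optimal error with lists of size $\poly(1/\alpha)$ is $\Theta(\sqrt{\log(1/\alpha)})$. They gave an algorithm with error $\tilde O_d(\alpha^{-1/(2d)})$ and running time $(nd/\alpha)^{O(d)}$, and asked whether time $\poly(n/\alpha)$ suffices for the optimal error. They also gave evidence that it does not: an SQ algorithm with error $O(\alpha^{-1/d})$ needs accuracy $n^{-\Omega(d)}$ or exponentially many queries. For unknown $\Sigma$ the gap is far wider. The algorithm of Ivkov and Kothari~\cite{IK22} takes time $n^{\poly(1/\alpha)}$, and SQ lower bounds of this form hold even for linear regression~\cite{DKP21}.

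In supervised learning, barriers of this kind often vanish when the learner can query the target function. The classical example is the Goldreich--Levin algorithm for noisy parities~\cite{GL89}. The unsupervised analogue of such a query is an evaluation of the density $p(x)$. Likelihood-based generative models, compression schemes, and density estimators all provide approximate versions of this access.

The value $p(x)$ does not say whether $x$ is an inlier. At a typical inlier, the outliers may account for almost all of $p(x)$. They may also vary arbitrarily from point to point, so derivatives of $\log p$ are of no use.

\begin{question}\label{q}
Is list decoding hard only because the density of the corrupted data is hard to evaluate? That is, given samples and density queries, can Problem 1 be solved with optimal error in time $\poly(n/\alpha)$?
\end{question}

Our main result answers Question~\ref{q} affirmatively.

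\subsection{Our Contributions}

We need only a weak, one-sided assumption on the function being queried. Throughout, $\delta=2^{-20}$ and $\eps_0=\delta/100$, and we identify distributions with their densities.

\begin{definition}[Containment]
A function $f\ge0$ with $0<\int f<\infty$ {\em contains $N$ with weight $\alpha$ and defect $\eps$} if $\Pr_{x\sim N}[f(x)/\!\int\! f<\alpha N(x)]\le\eps$. If no defect is mentioned, it is $\eps_0$.
\end{definition}

\paragraph{List Decoding from Density Queries.}

\begin{theorem}[Main Result]\label{thm:main}
Let $0<\alpha\le1/2$ and $b\ge1$, and let $N=\cN(\mu,\Sigma)$ with $2^{-b}I\preceq\Sigma\preceq2^bI$. Suppose that a probability density $p$ and a function $f$ both contain $N$ with weight $\alpha$. There is an algorithm that, given $\alpha$, $b$, $O(1/\alpha)$ samples from $p$, and an evaluation oracle for $f$, runs in time $\poly(n,b,1/\alpha)$ and outputs $O(1/\alpha)$ Gaussians. With probability at least $0.95$, one of them satisfies
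$$\ov(G,N)\ \ge\ \alpha^{O(1)}.$$
If $\Sigma$ is given to the algorithm, then this $G$ is $\cN(\nu,\Sigma)$ with $\|\Sigma^{-1/2}(\nu-\mu)\|_2=O(\sqrt{\log(1/\alpha)})$.
\end{theorem}

\paragraph{\em Discussion and Comparison to Prior Work.}
One may take $f=p$, or any $f$ that is within a factor $\poly(1/\alpha)$ of a multiple of $p$, after replacing $\alpha$ by a power of itself. The number of samples does not depend on the dimension, and no bound on $\mu$ is needed. The error for the mean is optimal even with queries, because the lower bound of~\cite[Theorem 1.5]{DKS18} uses a single fixed $p$ that contains many distant Gaussians.

For unknown covariance, \cite{IK22} obtain overlap $\exp(-\poly(1/\alpha))$ with a list of size $2^{\poly(1/\alpha)}$ in time $n^{\poly(1/\alpha)}$. In Theorem~\ref{thm:main} all three quantities are polynomial in $\alpha$ or $1/\alpha$. In particular, list-decodable regression can be solved in polynomial time on the instances that are SQ-hard from samples (Corollary~\ref{cor:reg}). We know of no earlier algorithm that gains from density queries on any of these list-decoding problems.

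The theorem has two limitations. First, it uses more than samples, so it neither contradicts the SQ lower bounds nor improves on sample-only algorithms in their own model. Second, it allows arbitrary additions but only an $\eps_0$-fraction of deletions, whereas \cite{IK22} allow all but an $\alpha$-fraction of the inliers to be deleted. We leave open whether the theorem holds assuming only $\ov(p,N)\ge\alpha$. We have not tried to optimize any constant.

\paragraph{Consequences without Queries.}
Since $f$ may be so inaccurate, the oracle can often be simulated. This gives two statements that involve no oracle.
\begin{itemize}
\item {\em List decoding reduces to improper density estimation} (Corollary~\ref{cor:de}). If a class of corrupted distributions can be learned to $L^1$ error $\alpha\eps_0/4$ by any efficiently evaluable hypothesis, then the guarantees of Theorem~\ref{thm:main} can be attained on that class from samples alone.
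\item {\em Hardness implies cryptography} (Corollary~\ref{cor:owf}). If auxiliary-input one-way functions do not exist, then these guarantees can be attained in polynomial time for every $p$ given by a sampling circuit. This is a worst-case statement, with no prior on $N$ or on the circuit.
\end{itemize}
We also give a short argument that density queries yield the optimal error $O(\eps)$ when only an $\eps$-fraction of the mass is corrupted (Proposition~\ref{prop:small}). From samples alone this is SQ-hard~\cite{DKS17}.

\subsection{Related Work}

\noindent{\bf List-Decodable Learning.} The model originates in~\cite{BBV08}, and the first efficient mean estimator in it is due to~\cite{CSV17}. Higher moments were exploited in~\cite{DKS18,KSS18,HL18}. The sum-of-squares approach now applies to all subgaussian~\cite{DHPT25} and log-concave~\cite{Sto26} inliers, with a running time whose exponent grows as the error improves. For covariances, \cite{DKL23} achieve relative Frobenius error $\poly(1/\alpha)$ in polynomial time, which gives no lower bound on the overlap. For identity-covariance mixtures without outliers, polynomial-time algorithms are known for clustering at nearly optimal separation~\cite{LL22} and for learning in total variation~\cite{DD26}.

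\medskip
\noindent{\bf Learning with Queries.} Access to samples together with density values was studied for discrete distributions in~\cite{BDKR05,CR14}. The closest results in spirit are the quadratic Goldreich--Levin theorem over finite fields~\cite{TW11} and the agnostic query learner for multi-index models of~\cite{DKK24}. Both query a bounded function on a known base measure, whereas here the Gaussian itself is unknown. Reductions from parameter estimation to score estimation in well-specified models appear in~\cite{CKMM25}.

\medskip
\noindent{\bf Tools.} Our observation process is Eldan's stochastic localization~\cite{Eld13}. Lemma~\ref{lem:budget} is an adaptive form of Verd\'u's mismatched estimation identity~\cite{Ver10}, and our estimate of the center is Tweedie's formula~\cite{Efr11}. The outer loop resembles annealing for volume computation~\cite{LV06}, and Lemma~\ref{lem:self} is inspired by self-correction~\cite{BLR93}.

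\subsection{Detailed Overview of Techniques}

\paragraph{Denoising Finds the Mean.} Let $\Sigma=I$, and suppose that we could compute posterior means under $p$. Take an inlier $X$ and add standard Gaussian noise to get $Y$. Under the prior $N$ we have $2\E[X|Y]-Y=\mu$. Using the prior $p$ instead changes the posterior mean. However, the squared change, integrated over all precisions, is at most $2\ln(1/\alpha)$ in expectation. So denoising at a random noise level is already an optimal list decoder.

\paragraph{The Covariance Requires Adaptivity.} Posterior covariances at one noise level say little about eigenvalues far from that level. If our current guess is too wide by a factor $1/\alpha$ in one unknown direction, we need about $\log(1/\alpha)$ adaptive rounds to correct it. Using a fresh inlier in each round would succeed with probability $\alpha^{\log(1/\alpha)}$. Instead, we observe a {\em single} hidden point at increasing, adaptively chosen matrix precisions. The bound above holds for this whole process, so the outliers cannot disrupt every round. Each round supports a noisy descent step on a log-determinant potential, and two sweeps through the scales reduce the potential by a constant factor.

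\paragraph{Posteriors from Queries.} We cannot sample from the posteriors of an arbitrary $f$. Suppose, however, that we have a {\em cover}: a few Gaussians whose sum dominates most of $N$ up to a factor $M$. We may then truncate $f$ at a multiple of that sum. The truncated function still contains $N$, and its posteriors can be sampled by rejection. In time $\poly(n,M)$, this turns any cover into one whose quality depends only on $\alpha$.

\paragraph{Obtaining a First Cover.} We multiply $f$ by a tiny Gaussian window near one inlier. Inside the window $N$ is nearly flat, so the window is its own cover. We then enlarge the window slowly and refine the cover after each step. Every step loses a little of the mass of $N$, and these losses would accumulate. We undo them by taking affine combinations of three Gaussians from the cover.

\subsection{Organization}
Section~\ref{sec:prelim} contains preliminaries. Section~\ref{sec:alg} proves Theorem~\ref{thm:main}, and Section~\ref{sec:app} derives its consequences.

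\section{Definitions and Preliminaries}\label{sec:prelim}

\subsection{Notation and Basic Facts}

We count real arithmetic operations. Elementary functions, draws from a standard Gaussian or uniform distribution, and oracle calls have unit cost, and eigendecompositions have polynomial cost. All hidden constants are absolute. We write $|\cdot|$ for the Euclidean norm, $t_+=\max(t,0)$, and $P\{\cdot\}$ for the $P$-measure of a set. Scalar functions act on symmetric matrices through their eigenvalues.

The target is always $N=\cN(\mu,\Sigma)$. For $S\succ0$, let $e^{u_1(S)}\le\dots\le e^{u_n(S)}$ be the eigenvalues of $S^{-1/2}\Sigma S^{-1/2}$, and define
\begin{align*}
\Delta(S)&=\ln\det\tfrac{\Sigma+S}2-\tfrac12\ln\det\Sigma-\tfrac12\ln\det S=\textstyle\sum_i\ln\cosh(u_i(S)/2),\\
\Pi(S)&=(I+S^{-1/2}\Sigma S^{-1/2})^{-1}.
\end{align*}
Let $\BC(P,Q)=\int\sqrt{PQ}$. We use the following standard facts.

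\begin{fact}\label{fact}
\begin{enumerate}
\item[(a)] $\BC^2/2\le\ov\le\BC$. For $G=\cN(\nu,S)$,
$$-\ln\BC(G,N)=\tfrac12\Delta(S)+\tfrac14(\mu-\nu)^T(\Sigma+S)^{-1}(\mu-\nu).$$
\item[(b)] An $L$-Lipschitz scalar function is $L$-Lipschitz on symmetric matrices in the Frobenius norm.
\item[(c)] (Bernstein.) Let $g_i$ be independent standard Gaussians, $B\ge1$, $\max_i|a_i|=O(1)$, and $\sum_i(a_i^2+b_i^2)=O(B)$. For each constant $c$ there is a constant $c'$ such that $\sum_i(a_i(g_i^2-1)+b_ig_i)\le c'B$ except with probability $e^{-cB}/100$.
\end{enumerate}
\end{fact}

\begin{definition}[Cover]
A list $L$ of Gaussians is an {\em $(M,\eps)$-cover} of $N$ if $|L|\le M$ and $N\{N>M\sum_{G\in L}G\}\le\eps$.
\end{definition}

\subsection{Gaussian Observations}\label{sec:obs}

In this subsection, every density is bounded by a multiple of a finite Gaussian mixture. For such a density $P$, a matrix $\Lambda\succeq0$, and $h\in\R^n$, put
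$$\Phi^P(\Lambda,h)=\int e^{h\cdot x-x^T\Lambda x/2}P(x)\,dx .$$
Let $P_{\Lambda,h}$ be the probability density proportional to the integrand, and let $a^P(\Lambda,h)$ be its mean.

An {\em observation process} for a hidden point $X$ starts at $(\Lambda,h)=(0,0)$ and evolves by
$$d\Lambda=\Omega\,ds,\qquad dh=\Omega X\,ds+\Omega^{1/2}dW,$$
where $W$ is an independent standard Brownian motion. The matrix $\Omega\succeq0$ is constant on each of finitely many unit time intervals. It is chosen at the start of the interval, as a function of the past observations and independent randomness. We call such an interval {\em raising the precision by $\Omega$}. An algorithm needs only its endpoint, which it gets by adding $\Omega X+\Omega^{1/2}g$ to $h$ with $g\sim\cN(0,I)$. By Bayes' rule, if $X\sim P$, then the conditional law of $X$ given the observations so far is $P_{\Lambda,h}$.

\begin{lemma}[Shared Budget]\label{lem:budget}
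Run an observation process with $X\sim\rho$, and let $P$ be another density.
\begin{enumerate}
\item[(i)] At each fixed time, $\E[\Phi^P/\Phi^\rho]\le1$.
\item[(ii)] If $\rho\le e^BP$, then $\E\int|\Omega^{1/2}(a^\rho-a^P)|^2ds\le2B$, where the integral is over the whole process.
\end{enumerate}
\end{lemma}
\begin{proof}
It\^o's formula gives $d\ln\Phi^P=a^P\cdot dh-\frac12a^P\cdot\Omega a^P\,ds$, and likewise for $\rho$. In the observer's filtration, $dh=\Omega a^\rho ds+d\mathcal M$, where $\mathcal M$ is a continuous local martingale with quadratic variation $\Omega\,ds$. So $\ell=\ln(\Phi^\rho/\Phi^P)$ starts at $0$ and satisfies
$$d\ell=(a^\rho-a^P)\cdot d\mathcal M+\tfrac12|\Omega^{1/2}(a^\rho-a^P)|^2ds .$$
Hence $e^{-\ell}$ is a nonnegative local martingale, which gives (i). In (ii) we have $\ell\le B$ at all times. Take expectations along a localizing sequence and apply monotone convergence.
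\end{proof}

\begin{definition}[Accessible Density]
A density $Q$ is {\em $M$-accessible} if $Q\propto wH$, where $H$ is a given mixture of at most $M$ Gaussians, $w:\R^n\to[0,1]$ can be evaluated, and $\int wH\ge1/M$.
\end{definition}

To sample exactly from $Q_{\Lambda,h}$, we draw $x$ from the explicit Gaussian mixture $H_{\Lambda,h}$ and accept it with probability $w(x)$. The expected number of trials is at most $M\Phi^H/\Phi^Q$. If $(\Lambda,h)$ is distributed as the state at a fixed time of an observation process with $X\sim Q$, then by Lemma~\ref{lem:budget}(i) this is at most $M$ on average. All of our posterior samples will be of this kind.

\section{List-Decodable Gaussian Estimation Algorithm}\label{sec:alg}

In this section we prove the following statement and deduce Theorem~\ref{thm:main} from it.

\begin{theorem}[A Cover from One Inlier]\label{thm:cover}
Let $N,f,\alpha,b$ be as in Theorem~\ref{thm:main}. Given one sample $x_0\sim N$ and an oracle for $f$, Algorithm {\tt Anneal} runs in time $\poly(n,b,1/\alpha)$ and with probability at least $0.96$ returns an $(\alpha^{-O(1)},\delta)$-cover of $N$. If $\Sigma$ is given, every Gaussian in the cover has covariance $\Sigma$.
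\end{theorem}

\paragraph{Structure of this Section.}
Section~\ref{sec:outer} states the main subroutine and uses it to prove both theorems. Sections~\ref{sec:probe}--\ref{sec:center} develop the ingredients of the subroutine, and Section~\ref{sec:together} assembles them. Every routine is stopped once it reaches its stated bound on time or list size, so these bounds hold on all inputs.

\subsection{Main Subroutine and Proof of Theorem~\ref{thm:main}}\label{sec:outer}

The point of the next proposition is that the quality of the output does not depend on $M$.

\begin{proposition}[Refining a Cover]\label{prop:refine}
There are an absolute constant $C_0\ge1$ and an algorithm {\tt Refine} with the following guarantee. Let $0<\beta\le1/2$ and $M\ge1/\beta$. Suppose that we are given an oracle for a function $F$ that contains $N$ with weight $\beta$ and defect $\delta$, and an $(M,2\delta)$-cover $L$ of $N$. Then, in time $\poly(n,M,\log(1/\gamma))$ and with probability $1-\gamma$, {\tt Refine} returns a $(\beta^{-C_0},4\delta)$-cover of $N$. If the covariance of $N$ is given, every Gaussian in the output has that covariance.
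\end{proposition}

To restore the second parameter of a cover we use the following operation. For a list $L$, let $L^*$ be the list of the $|L|^3$ laws of $(2X_1+2X_2-X_3)/3$, where the $X_i$ are independent with laws in $L$. If the members of $L$ have a common covariance, then so do those of $L^*$, and it is the same one.

\begin{lemma}[Self-Correction]\label{lem:self}
If $L$ is an $(M,\eps)$-cover of $N$, then $L^*$ is a $(4M^3,128\eps^{3/2})$-cover of $N$. In particular, $\eps=4\delta$ yields a $(4M^3,\delta)$-cover.
\end{lemma}
\begin{proof}
Let $A=\{N\le M\sum_{G\in L}G\}$ and let $X_1,X_2,X_3\sim N$ be independent. The coefficients $\frac23,\frac23,-\frac13$ sum to $1$, and so do their squares. Hence $X=(2X_1+2X_2-X_3)/3$ also has law $N$. Pushing forward the inequality $(\sum_{G\in L}G)^{\otimes3}\ge M^{-3}(N1_A)^{\otimes3}$ gives, for almost every $x$,
$$\textstyle\sum_{G\in L^*}G(x)\ \ge\ M^{-3}N(x)\Pr[X_1,X_2,X_3\in A\mid X=x].$$
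Let $g_i(x)=\Pr[X_i\notin A\mid X=x]$. The correlation $\varrho\in\{\frac23,-\frac13\}$ between $X_i$ and $X$ satisfies $\varrho^2\le1/2$. So Gaussian hypercontractivity~\cite{OD14} gives $\|g_i\|_{L^3(N)}\le\|1_{A^c}\|_{L^2(N)}\le\sqrt\eps$, and $N\{g_i\ge1/4\}\le64\eps^{3/2}$. Since $g_1=g_2$, the conditional probability above is at least $1/4$ outside a set of measure $128\eps^{3/2}$.
\end{proof}

\boxit{{\bf Algorithm} {\tt Anneal}\\
Input: $x_0\in\R^n$, an oracle for $f$, and $\alpha,b$.
\begin{enumerate}
\item Let $\eta=c/(n+b)$ for a small constant $c>0$. Let $\lambda_k=2^b\eta^{-1}(1+\eta)^{-k}$ for $0\le k<K$, where $K$ is least such that $\lambda_{K-1}\le\eta2^{-b}$. Let $\lambda_K=0$.
\item For a standard Brownian motion $W$ and $k<K$, let $y_k=x_0+W(1/\lambda_k)$ and $\omega_k(x)=e^{-\lambda_k|x-y_k|^2/2}$. Let $\omega_K\equiv1$.
\item Let $\beta=\alpha/100$, $M=8\beta^{-3C_0}$, $\gamma=1/(100(K+1))$, and $L=\{\cN(y_0,I/\lambda_0)\}$.
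\item For $k=0,\dots,K$, replace $L$ by $({\tt Refine}(f\omega_k,L))^*$. Return $L$.
\end{enumerate}}

\begin{proof}[Proof of Theorem~\ref{thm:cover} given Proposition~\ref{prop:refine}]
Note that $K=O((b+\ln(1/\eta))/\eta)$, and normalize $\int f=1$. Let $N_k\propto N\omega_k$. This is the conditional law of $x_0$ given $y_k,\dots,y_{K-1}$. It is a Gaussian with precision matrix $\Sigma^{-1}+\lambda_kI$, and we call its mean $m_k$. In particular $N_K=N$, and the covariance of $N_k$ is known whenever $\Sigma$ is.

{\em Containment.} Let $A=\{f\ge\alpha N\}$ and $r_k=\int f\omega_k/\int N\omega_k$. The quantity $r_k$ is the likelihood ratio of $(y_k,\dots,y_{K-1})$ under $x_0\sim f$ versus $x_0\sim N$. So, as $k$ decreases, $r_k$ and $N_k(A^c)$ are nonnegative martingales, with means $1$ and at most $\eps_0$. By Doob's inequality, with probability at least $0.98$ we have $r_k\le100$ and $N_k(A^c)\le\delta$ for all $k$. On $A$ we have $f\omega_k/\int f\omega_k\ge\alpha N_k/r_k$. Hence $f\omega_k$ contains $N_k$ with weight $\beta$ and defect $\delta$.

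{\em Consecutive targets are close.} Suppose that Gaussians $P,P'$ have means $m,m'$ and precision matrices $J'\preceq J\preceq(1+\eta)J'$. Then
$$\mathrm{KL}(P\|P')\le n\eta/2+|J'^{1/2}(m-m')|^2/2 .$$
The hypothesis holds for $(P,P')=(N_k,N_{k+1})$ and for $(P,P')=(N_0,N_{-1})$, where $N_{-1}=\cN(y_0,I/\lambda_0)$. In each case $J'^{1/2}(m-m')$ is a centered Gaussian vector with covariance at most $\eta I$. Indeed, in the first case $m_k-m_{k+1}$ has covariance $J'^{-1}-J^{-1}$. In the second case $m_0-y_0=-(I+\lambda_0\Sigma)^{-1}(y_0-\mu)$, so $\sqrt{\lambda_0}(m_0-y_0)$ has covariance $(I+\lambda_0\Sigma)^{-1}$. By a union bound, with probability at least $0.99$ all of these divergences are $O(\eta(n+\ln K))$. For small $c$, Pinsker's inequality then gives $\dtv(N_{k-1},N_k)\le\delta/3$ for $0\le k\le K$.

{\em Induction.} Fix $x_0$ and $W$ for which both events hold. Suppose that $L$ is an $(M/2,\delta)$-cover of $N_{k-1}$, as it is for $k=0$. We have $N_k\{N_k>2N_{k-1}\}\le2\delta/3$, and the set on which $L$ fails for $N_{k-1}$ has $N_k$-measure at most $4\delta/3$. So $L$ is an $(M,2\delta)$-cover of $N_k$. By Proposition~\ref{prop:refine} and Lemma~\ref{lem:self}, the new list is an $(M/2,\delta)$-cover of $N_k$, except with probability $\gamma$. The total failure probability is at most $0.04$.
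\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run {\tt Anneal} from each of $\lceil4/\alpha\rceil$ samples of $p$, and let $L$ be the union of the outputs. Then draw $\lceil4/\alpha\rceil$ fresh samples. For each such sample $x$, output a $G\in L$ that maximizes $G(x)$.

Since $p$ contains $N$, an event that has probability $\pi$ when a point is drawn from $N$ has probability at least $\alpha(\pi-\eps_0)$ when the point is drawn from $p$. So, except with probability $e^{-3.8}$, the list $L$ is an $(M',\delta)$-cover of $N$ for some $M'=\alpha^{-O(1)}$. Assume this.

For $x\sim N$, with probability at least $1-\delta$ the maximizer satisfies $G(x)\ge N(x)/M'^2$. For a fixed $G$, Markov's inequality gives $N\{G\ge N/M'^2\}\le M'\,\BC(G,N)$. By a union bound over $L$, with probability at least $0.98$ the maximizer has $\BC(G,N)\ge1/(100M'^2)$. Hence, except with probability $e^{-3.8}$, this happens for one of the fresh samples from $p$. Both conclusions now follow from Fact~\ref{fact}(a).
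\end{proof}

In the next three subsections we work under the following assumption.

\medskip
\noindent$(\star)$ {\em We are given $D\ge B\ge1$ and an $e^D$-accessible density $Q$. There is an unknown probability density $\rho$ with $\rho\le e^BQ$ and $\rho\le e^BN$.}
\medskip

Our routines begin by drawing a hidden point $X\sim Q$. We analyze them in the {\em ideal experiment}, in which $X\sim\rho$ and everything else is unchanged. The law of the ideal experiment is at most $e^B$ times the law of the real one. Applying Lemma~\ref{lem:budget}(ii) to $Q$ and to $N$, we see that in the ideal experiment
\begin{equation}\label{eq:budget}
\E\int|\Omega^{1/2}(a^Q-a^N)|^2\,ds\ \le\ 8B .
\end{equation}

\subsection{Probing the Covariance}\label{sec:probe}

We first show how to estimate $\Pi(\Gamma)$ for a whole adaptive sequence of matrices $\Gamma$, with total squared error $O(B)$ regardless of the length of the sequence.

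\begin{lemma}[Probing]\label{lem:probe}
Assume $(\star)$. There is a procedure that answers $T$ adaptively chosen queries $\Gamma_1,\dots,\Gamma_T\succ0$, subject to $\Gamma_{k+1}\preceq\Gamma_k/2$, with symmetric matrices $0\preceq\wh\Pi_k\preceq I$. Its expected running time is $\poly(n,T,e^D)$. With probability at least $e^{-B}/2$,
$$\textstyle\sum_k\|\wh\Pi_k-\Pi(\Gamma_k)\|_F^2=O(B).$$
\end{lemma}

\boxit{{\bf Algorithm} {\tt Probe}\\
Draw $X\sim Q$, start an observation process, and let $m=\lceil e^Bn^2T\rceil$. On query $\Gamma$:
\begin{enumerate}
\item Raise the precision to $\Gamma^{-1}$, and let $h$ be the resulting observation. Raise it again by $\Gamma^{-1}$, and let $h+\Gamma^{-1/2}Z$ be the resulting observation.
\item Draw $t$ uniformly from $[1/3,2/3]$, and let $v=\sqrt{t(1-t)}$.
\item For $j=1,\dots,m$, draw $g_j\sim\cN(0,I)$, put $z_j=tZ+vg_j$, and draw $X_j\sim Q_{(1+t)\Gamma^{-1},\,h+\Gamma^{-1/2}z_j}$.
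\item Let $J=\frac1{mv}\sum_j(\Gamma^{-1/2}X_j-Z)g_j^T$. Return $\wh\Pi=\varphi_t((J+J^T)/2)$, where $\varphi_t(y)=\frac{1-(1+t)y}{1-ty}$ on $[0,\frac1{1+t}]$, extended continuously by constants.
\end{enumerate}}

\begin{proof}
Step 1 is possible because $\Gamma_{k+1}^{-1}\succeq2\Gamma_k^{-1}$. The answers depend on $X$ only through the observations, so this is a valid observation process.

Fix a query. At time $t$ of its second interval, the state is $((1+t)\Gamma^{-1},h+\Gamma^{-1/2}Z_t)$. Here $Z_t=t\Gamma^{-1/2}X+W_t$ for a fresh Brownian motion $W$, and $Z_1=Z$. Given the past, $X$, and $Z$, the vector $Z_t$ has the Brownian bridge law $\cN(tZ,v^2I)$. So each $z_j$ has the same joint law with the past as $Z_t$, whatever the law of $X$. The bound on the running time follows from Section~\ref{sec:obs}.

For a prior $P$, write $b^P(z)=\Gamma^{-1/2}a^P((1+t)\Gamma^{-1},h+\Gamma^{-1/2}z)$. The function $b^N$ is affine, with linear part
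$$J^*=(\Gamma^{1/2}\Sigma^{-1}\Gamma^{1/2}+(1+t)I)^{-1}.$$
An eigenvalue $\sigma$ of $\Gamma^{-1/2}\Sigma\Gamma^{-1/2}$ corresponds to the eigenvalue $\sigma/(1+(1+t)\sigma)$ of $J^*$, which $\varphi_t$ maps to $1/(1+\sigma)$. So $\varphi_t(J^*)=\Pi(\Gamma)$. Also $|\varphi_t'|\le(1+t)^2\le3$, and hence $\|\wh\Pi-\Pi(\Gamma)\|_F\le3\|J-J^*\|_F$.

{\em Bias.} The conditional mean of $J$ given the past, $Z$, and $t$ is $\bar J=\E_g[b^Q(tZ+vg)g^T]/v$. The same expression with $b^N$ equals $J^*$. Bessel's inequality and $v^2\ge2/9$ give
$$\|\bar J-J^*\|_F^2\le\tfrac92\,\E_g|(b^Q-b^N)(tZ+vg)|^2 .$$
Averaging over $t$ and everything else,
$$\E\|\bar J-J^*\|_F^2\le\tfrac{27}2\int_0^1\E|(b^Q-b^N)(Z_t)|^2dt.$$
On this interval $\Omega=\Gamma^{-1}$, so the integrand is the one in~\eqref{eq:budget}. Thus, in the ideal experiment, these terms sum to at most $108B$ over all queries.

{\em Sampling error.} In the real experiment, $(z_j,X_j)$ has the same joint law with the past as $(Z_t,X)$. Therefore, given $t$, the vector $\Gamma^{-1/2}X_j-z_j/t$ has law $\cN(0,I/t)$. Also $z_j/t-Z=vg_j/t$. By Cauchy--Schwarz, $\E[|\Gamma^{-1/2}X_j-Z|^2|g_j|^2]=O(n^2)$, and so $\E\|J-\bar J\|_F^2=O(n^2/m)$. In the ideal experiment this is larger by a factor of at most $e^B$, so the sum over all queries is $O(1)$.

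By Markov's inequality the total error is $O(B)$ with probability at least $1/2$ in the ideal experiment. Hence this has probability at least $e^{-B}/2$ in the real one.
\end{proof}

\subsection{Learning the Covariance}\label{sec:shape}

The matrix $\Pi(S)-I/2$ is the gradient of $\Delta$ at $S$, in coordinates in which $S=I$. We cannot query $\Pi(S)$ repeatedly, because the queries must decrease. Instead we use one-sided information about this gradient that is available at other scales.

\begin{lemma}[Descent Step]\label{lem:step}
Let $S\succ0$, $s>0$, $0\preceq\wh\Pi\preceq I$, and $\xi=\|\wh\Pi-\Pi(sS)\|_F$. Consider the following two cases.
\begin{itemize}
\item {\em Widening:} $s\ge1$, $V=-(I/2-\wh\Pi)_+$, and $w_i=(u_i(S)-\ln s)_+$.
\item {\em Narrowing:} $s\le1$, $V=(\wh\Pi-I/2)_+$, and $w_i=(\ln s-u_i(S))_+$.
\end{itemize}
In either case, $S^+=S^{1/2}(I-V/2)S^{1/2}$ satisfies
$$\textstyle\Delta(S^+)\le\Delta(S)-\frac1{32}\sum_i\tanh^2(w_i/2)+\xi^2 .$$
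Moreover, $S\preceq S^+\preceq\frac54S$ when widening, and $\frac34S\preceq S^+\preceq S$ when narrowing.
\end{lemma}
\begin{proof}
The last statement holds because the eigenvalues of $V$ are at most $1/2$ in absolute value. Concavity of $\ln\det$ gives $\ln\det(\Sigma+S^+)\le\ln\det(\Sigma+S)-\frac12\langle\Pi(S),V\rangle$. Using $\ln(1+y)\ge y-y^2$ for $|y|\le1/4$ on the term $\ln\det S^+$, we get
$$\Delta(S^+)-\Delta(S)\le-\tfrac12\langle\Pi(S)-I/2,V\rangle+\tfrac18\|V\|_F^2 .$$
The matrix $\Pi(sS)$ increases with $s$. Given the sign of $V$, in both cases
$$\langle\Pi(S)-I/2,V\rangle\ge\langle\Pi(sS)-I/2,V\rangle\ge\|V\|_F^2-\xi\|V\|_F .$$
Therefore $\Delta(S^+)-\Delta(S)\le-\frac38\|V\|_F^2+\frac12\xi\|V\|_F\le-\frac14\|V\|_F^2+\frac12\xi^2$.

Define $V^*$ like $V$, but with $\Pi(sS)$ in place of $\wh\Pi$. By Fact~\ref{fact}(b), $\|V-V^*\|_F\le\xi$, so $\|V\|_F^2\ge\frac12\|V^*\|_F^2-\xi^2$. The eigenvalues of $\Pi(sS)$ are $\frac12+\frac12\tanh((\ln s-u_i(S))/2)$. Hence $\|V^*\|_F^2=\frac14\sum_i\tanh^2(w_i/2)$, and the bound follows.
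\end{proof}

\begin{lemma}[Covariance]\label{lem:shape}
Assume $(\star)$, and suppose that we are given $S_0$ with $\Delta(S_0)\le D$. In expected time $\poly(n,e^D)$ we can compute a matrix $S\succ0$ that satisfies $\Delta(S)=O(B)$ with probability at least $e^{-O(D)}$.
\end{lemma}
\begin{proof}
Let $T=\lceil D+C_1B\rceil$, for a constant $C_1$ fixed below. One {\em round} consists of two sweeps.

\boxit{{\bf Algorithm} {\tt Sweep}\\
Input: a matrix $S\succ0$.
\begin{enumerate}
\item Start a fresh run of {\tt Probe}. For $j=T,T-1,\dots,0$, query $e^jS$ and update $S$ by a widening step with $s=e^j$. Call the result $S'$.
\item Start a fresh run of {\tt Probe}. For $j=0,1,\dots,T$, query $e^{-j}S$ and update $S$ by a narrowing step with $s=e^{-j}$. Return the result $S''$.
\end{enumerate}}

The queries are admissible because $5/(4e)<1/2$. By Lemma~\ref{lem:probe}, with probability at least $e^{-2B}/4$ the total squared error of the two runs is at most some $\mathcal E=O(B)$. In that case we call the round successful.

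Consider a successful round whose input $S_{\rm in}$ has $\Delta(S_{\rm in})\le T$. We compare the current matrix $S$ at index $j$ of each sweep with $S'$. In the first sweep $S\preceq S'$, so $u_i(S)\ge u_i(S')$. In the second sweep $S\succeq(3/4)^jS'$, so $u_i(S)\le u_i(S')+j$. Thus each $i$ has $w_i\ge(|u_i(S')|-2j)_+$ throughout one of the two sweeps, depending on the sign of $u_i(S')$.

For $w\ge0$ we have
$$\textstyle\sum_{j=0}^T\tanh^2((w-2j)_+/2)=\Omega\big(\min(\ln\cosh(w/2),T)\big).$$
For $w\le4$ this follows from the term $j=0$. For $w>4$, each term with $j\le w/4$ is at least $\tanh^2(1)$. Summing Lemma~\ref{lem:step} over the round, we get for an absolute constant $c\in(0,1]$ that
$$\Delta(S'')\le\Delta(S_{\rm in})-c\min(\Delta(S'),T)+\mathcal E .$$
The same lemma gives $\Delta(S')\le T+\mathcal E$ and $\Delta(S'')\le\Delta(S')+\mathcal E$. So $\min(\Delta(S'),T)\ge\Delta(S'')-2\mathcal E$, and therefore
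$$\Delta(S'')\le(\Delta(S_{\rm in})+3\mathcal E)/(1+c).$$

Choose $C_1$ so that $C_1B\ge3\mathcal E/c$. Then a successful round divides $(\Delta-C_1B)_+$ by at least $1+c$, and in particular it preserves $\Delta\le T$. Starting from $S_0$, after $r=\lceil\log_{1+c}(D/B)\rceil$ successful rounds we have $\Delta\le(C_1+1)B$. All $r$ rounds succeed with probability at least $(e^{-2B}/4)^r$. This is $e^{-O(D)}$, because $B\ln(D/B)\le D$.
\end{proof}

\subsection{Locating the Center}\label{sec:center}

Closeness to $N$ will not be enough for our purposes. We need a Gaussian that covers a noticeable part of $\rho$ itself.

\begin{lemma}[Center]\label{lem:center}
Assume $(\star)$, and suppose that we are given $S$ with $\Delta(S)=O(B)$. In expected time $\poly(n,e^D)$ we can compute $G=\cN(\nu,S)$ such that, with probability at least $e^{-B}/2$,
$$\rho\{G\ge e^{-O(B)}N\}\ge e^{-O(B)} .$$
\end{lemma}
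\begin{proof}
Change coordinates so that $S=I$. Draw $X\sim Q$ and a uniform $\tau\in[1,2]$, and let $Y=X+g/\sqrt\tau$ with $g\sim\cN(0,I)$. Let $\wh a$ be the average of $\lceil e^Bn\rceil$ samples from $Q_{\tau I,\tau Y}$. Output
$$\nu=(1+\tau)\wh a-\tau Y .$$
This procedure commutes with translations and rotations. So for the analysis we assume that $\mu=0$ and $\Sigma=\mathrm{diag}(\sigma_i)$. Let $\mathcal W=\{i:\sigma_i>2\}$. Comparing term by term with $\ln\cosh(\frac12\ln\sigma_i)$ gives
\begin{equation}\label{eq:sig}
|\mathcal W|+\sum_{i\in\mathcal W}\ln\sigma_i+\sum_{i\notin\mathcal W}\big((\sigma_i-1)^2+\sigma_i-1-\ln\sigma_i\big)=O(\Delta(S))=O(B).
\end{equation}
Let $\nu^*=(1+\tau)a^N(\tau I,\tau Y)-\tau Y$. We show that each of the following events has probability at least $0.9$ in the ideal experiment.

{\em (1) $|\nu-\nu^*|^2=O(B)$.} The pair $(\tau I,\tau Y)$ is the state at time $\tau$ of the observation process with $\Omega=I$. So~\eqref{eq:budget} gives $\E|a^Q-a^N|^2\le8B$. In the real experiment a posterior sample has expected squared distance at most $n$ from $Y$. Hence $\E|\wh a-a^Q|^2\le1$ in the ideal experiment. Now apply Markov's inequality.

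{\em (2) $|\zeta|^2=O(B)$, where $\zeta_i=\nu_i^*$ for $i\notin\mathcal W$ and $\zeta_i=\nu^*_i-X_i$ for $i\in\mathcal W$.} We have
$$\nu^*_i=\frac{\tau(\sigma_i-1)}{1+\tau\sigma_i}\,Y_i=Y_i-\frac{1+\tau}{1+\tau\sigma_i}\,Y_i .$$
If $X\sim N$, then given $\tau$ the $\zeta_i$ are independent centered Gaussians. Their variances are at most $2(\sigma_i-1)^2$ for $i\notin\mathcal W$ and at most $8$ for $i\in\mathcal W$. By~\eqref{eq:sig} and Fact~\ref{fact}(c), the event then fails with probability at most $e^{-B}/100$. Now use $\rho\le e^BN$.

{\em (3) Partition $\R^{\mathcal W}$ into unit cubes. The cube $\mathcal C$ that contains $X_{\mathcal W}$ has $\rho\{x_{\mathcal W}\in\mathcal C\}\ge e^{-C'B}$, for a constant $C'$.} For some $R=O(B)$, the ellipsoid $\sum_{i\in\mathcal W}x_i^2/\sigma_i\le R$ misses at most $e^{-B}/100$ of $N$, and so at most $1/100$ of $\rho$. The cubes that meet it lie in the ellipsoid with $R'=2R+|\mathcal W|$ in place of $R$. That ellipsoid has volume at most $e^{R'/2}\prod_{i\in\mathcal W}\sqrt{2\pi\sigma_i}=e^{O(B)}$. So there are $e^{O(B)}$ such cubes, and for large $C'$ those of mass below $e^{-C'B}$ have total mass at most $1/100$.

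\smallskip
All three events hold with probability at least $1/2$ in the ideal experiment, and hence at least $e^{-B}/2$ in the real one. Fix such an outcome. Then $|\nu_{\mathcal W^c}|^2=O(B)$, and $|x_{\mathcal W}-\nu_{\mathcal W}|^2=O(B)$ whenever $x_{\mathcal W}\in\mathcal C$. Writing $x_i=\sqrt{\sigma_i}\,z_i$, we have for every such $x$ that
$$\ln\frac{N(x)}{G(x)}\le O(B)+\sum_{i\notin\mathcal W}\Big(\frac{\sigma_i-1-\ln\sigma_i+\nu_i^2}{2}+\frac{\sigma_i-1}2(z_i^2-1)-\sqrt{\sigma_i}\,\nu_iz_i\Big).$$
By~\eqref{eq:sig} and Fact~\ref{fact}(c), the sum is $O(B)$ outside a set of $N$-measure $e^{-(C'+1)B}/2$. That set has $\rho$-measure at most $e^{-C'B}/2$. So $G\ge e^{-O(B)}N$ on a set of $\rho$-measure at least $e^{-C'B}/2$.
\end{proof}

\subsection{Putting Everything Together: Proof of Proposition~\ref{prop:refine}}\label{sec:together}

Let {\tt Find} be the routine that applies Lemma~\ref{lem:shape} and then Lemma~\ref{lem:center}. If $\Sigma$ is known, it skips Lemma~\ref{lem:shape} and uses $S=\Sigma$. Under $(\star)$, and given $S_0$ with $\Delta(S_0)\le D$, with probability $e^{-O(D)}$ it returns a Gaussian $G$ such that
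\begin{equation}\label{eq:find}
\rho\{G\ge e^{-C_2B}N\}\ge e^{-C_2B},
\end{equation}
where $C_2$ is an absolute constant. By Markov's inequality, we can stop it after time $\poly(n,e^D)$ and lose at most half of this success probability.

\boxit{{\bf Algorithm} {\tt Refine}\\
Input: an oracle for $F$, a list $L$, and $\beta,M,\gamma$.
\begin{enumerate}
\item Let $B=\ln(8/(\beta\delta))$, $M_0=e^{(C_2+1)B}$, and $D=C_3\ln M$ for a large constant $C_3$. Let $H$ be the uniform mixture of $L$.
\item Let $\psi(\kappa)=\int\min(F/\kappa,H)$. Find $\kappa$ with $\frac1{16M^2}\le\psi(\kappa)\le\frac1{4M^2}$, and let $q=4M^2\min(F/\kappa,H)$.
\item Start with $L'=\emptyset$ and repeat:
\begin{enumerate}
\item Let $U=\{q>M_0\sum_{G\in L'}G\}$. Run {\tt Find} $\poly(M)\log(2/\gamma)$ times on $Q\propto q1_U$, each time with $S_0$ the covariance of a random member of $L$.
\item For each output $G$, estimate its {\em gain} $\int_{U\cap\{q\le M_0G\}}q$ to within $1/(4M_0)$.
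\item If some estimate is at least $3/(4M_0)$, add that $G$ to $L'$. Otherwise return $L'$.
\end{enumerate}
\end{enumerate}}

\begin{proof}[Proof of Proposition~\ref{prop:refine}]
The algorithm does not depend on the scale of $F$, so assume $\int F=1$. Let $A=\{F\ge\beta N\}\cap\{N\le M\sum_{G\in L}G\}$. Then $N(A)\ge1-3\delta$, and $N\le M^2H$ on $A$.

{\em Truncation.} The function $\psi(\kappa)=\E_H[\min(F/(\kappa H),1)]$ is continuous and nonincreasing, and it tends to $0$. Also $\psi(\beta M^2)\ge N(A)/M^2\ge1/(2M^2)$. To carry out Step 2, draw $\poly(M)\log(2/\gamma)$ samples from $H$ and solve the empirical equation $\psi(\kappa)=1/(8M^2)$. By monotonicity and Chernoff bounds at the two ends of the desired range, this succeeds with probability $1-\gamma/3$.

Then $\kappa\ge\beta M^2$, so $\min(F,\kappa H)\ge\beta N$ on $A$. This function has integral at most $1$, and $q$ is a multiple of it with $\int q\in[1/4,1]$. Therefore
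$$q\le4M^2H\ \text{ everywhere},\qquad q\ge\beta N/4\ \text{ on }A .$$
The first inequality lets us estimate gains by sampling from $H$, with total failure probability $\gamma/3$. Each Gaussian that is added then removes $q$-mass at least $1/(2M_0)$ from $U$. So there are at most $2M_0$ additions, and the running time is as claimed.

{\em Progress.} Suppose that $N(A\cap U)>\delta$ at the start of an iteration. We show that a Gaussian is added with high probability. Let $A'=A\cap U\cap\{q\le2N/\delta\}$. Markov's inequality gives $N\{q>2N/\delta\}\le\delta/2$, so $N(A')\ge\delta/2$. Let $\rho$ be $N$ conditioned on $A'$. Then
$$\rho\le e^BN,\qquad Q\ge q1_U\ge(\beta\delta/8)\rho=e^{-B}\rho .$$
Moreover $Q\propto wH$, where $w=q1_U/(4M^2H)\le1$ and $\int wH\ge e^{-B}/(4M^2)$. Since $M\ge1/\beta$, assumption $(\star)$ holds.

At each point of $A$, some $G\in L$ has $G\ge N/M^2$. So one $G\in L$ has $N\{G\ge N/M^2\}\ge1/(2M)$, and hence $\BC(G,N)\ge1/(2M^2)$. By Fact~\ref{fact}(a), its covariance has $\Delta\le2\ln(2M^2)\le D$. Thus each run of {\tt Find} achieves~\eqref{eq:find} with probability $1/\poly(M)$. With enough runs, one of them does so in every such iteration, except with total probability $\gamma/3$.

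For this output $G$, consider the set $A'\cap\{G\ge e^{-C_2B}N\}$. On it we have $q\le2N/\delta\le M_0G$. Its $q$-mass is at least $e^{-B}e^{-C_2B}=1/M_0$. So the gain of $G$ is at least $1/M_0$, and the algorithm adds a Gaussian.

{\em Conclusion.} It follows that $N(A\cap U)\le\delta$ when the algorithm returns. On $A\setminus U$, which has measure at least $1-4\delta$, we have $N\le4q/\beta\le(4M_0/\beta)\sum_{G\in L'}G$. So $L'$ is a $(4M_0/\beta,4\delta)$-cover, and $4M_0/\beta\le\beta^{-C_0}$ for an absolute constant $C_0$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Covariance Estimation and Linear Regression}

\begin{corollary}\label{cor:reg}
The Gaussian $\cN(\nu,S)$ found in Theorem~\ref{thm:main} satisfies $\alpha^{O(1)}S\preceq\Sigma\preceq\alpha^{-O(1)}S$. In particular, suppose that $N$ is the law of $(x,\theta\cdot x+\sigma g)$, where $x\sim\cN(0,I)$ and $g\sim\cN(0,1)$ are independent, $|\theta|\le1$, and $0<\sigma\le1$. Then in time $\poly(n,1/\alpha,\log(2/\sigma))$ we obtain $O(1/\alpha)$ vectors, one of which is within $\alpha^{-O(1)}\sigma$ of $\theta$.
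\end{corollary}
\begin{proof}
By Fact~\ref{fact}(a), $\Delta(S)=O(\log(1/\alpha))$. So $|u_i(S)|=O(\log(1/\alpha))$ for every $i$, which is the first claim. For regression we may take $b=O(\log(2/\sigma))$. Let $\wh\theta$ minimize $(w,-1)^TS(w,-1)$ over $w$. We have $(w,-1)^T\Sigma(w,-1)=\sigma^2+|w-\theta|^2$. Applying the first claim at $\wh\theta$ and at $\theta$ gives $\sigma^2+|\wh\theta-\theta|^2\le\alpha^{-O(1)}\sigma^2$.
\end{proof}

When $\sigma$ is a sufficiently large power of $\alpha$, this error is below $1/4$. From samples alone, an SQ algorithm with that error and a list of subexponential size needs accuracy $n^{-\Omega(1/\sqrt\alpha)}/\sigma$ or $2^{n^{\Omega(1)}}$ queries~\cite{DKP21}.

\subsection{Reduction to Density Estimation}

\begin{corollary}\label{cor:de}
Let $\mathcal P$ be a class of densities. Suppose that a learner, given samples from any $p\in\mathcal P$, returns with probability $0.95$ an evaluator for a density $\wh p$ with $\|p-\wh p\|_1\le\alpha\eps_0/4$. Let $N$ be as in Theorem~\ref{thm:main}, and suppose that $p\in\mathcal P$ contains $N$ with weight $\alpha$ and defect $\eps_0/2$. Then the conclusions of that theorem can be achieved from samples alone, with probability $0.9$. The cost is one run of the learner, $O(1/\alpha)$ further samples, and $\poly(n,b,1/\alpha)$ operations and evaluations of $\wh p$.
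\end{corollary}
\begin{proof}
Where $p\ge\alpha N$ and $\wh p<\alpha N/2$, we have $N\le2(p-\wh p)/\alpha$. So this set has $N$-measure at most $\eps_0/2$, and $\wh p$ contains $N$ with weight $\alpha/2$. Apply Theorem~\ref{thm:main} with $f=\wh p$.
\end{proof}

\subsection{Hardness Implies One-Way Functions}

Let $C$ be a Boolean circuit that maps $m$ random bits to a point of the grid $2^{-\ell}\mathbb Z^n$. Let $p_C$ be the density of its output plus an independent uniform point of $[0,2^{-\ell})^n$.

We use the nonexistence of auxiliary-input one-way functions~\cite{OW93} in the following standard form. For every polynomial-time computable family $\{g_z\}$ and every constant $c$, some probabilistic polynomial-time algorithm, given $z$, inverts $g_z$ on a random input with probability at least $1-|z|^{-c}$, for all sufficiently long $z$.

\begin{corollary}\label{cor:owf}
Suppose that auxiliary-input one-way functions do not exist. Let $N$ be as in Theorem~\ref{thm:main}, and let $C$ be any circuit such that $p_C$ contains $N$ with weight $\alpha$ and defect $\eps_0/2$. Given $C$, the conclusions of that theorem can be achieved with probability $0.9$ in time $\poly(|C|,\ell,n,b,1/\alpha)$.
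\end{corollary}
\begin{proof}
We build $f$ by the hashing method of Impagliazzo and Levin~\cite{IL90}. Let $k(x)=|C^{-1}(x)|$. Consider the function
$$(r,i,\mathsf h)\mapsto(C(r),\,i,\,\mathsf h,\,\mathsf h(r)_{\le i}),$$
where $0\le i\le m$ and $\mathsf h$ is an affine map on $\mathbb F_2^m$. Padding the auxiliary input $C$, we obtain an inverter that fails with probability at most $\alpha\eps_0/(8(m+1))$. Call an output $x$ {\em good} if, for every $i$, the inverter succeeds with probability at least $3/4$ conditioned on $(x,i)$. By Markov's inequality, $C(r)$ is good with probability at least $1-\alpha\eps_0/2$.

Let $\pi(x,i)$ be the probability that the inverter finds a preimage of $(x,i,\mathsf h,v)$, for uniform $\mathsf h$ and uniform $v\in\{0,1\}^i$. Counting preimages gives $\pi(x,i)\le k(x)2^{-i}$. If $x$ is good and $i=\max(0,\lfloor\log_2k(x)\rfloor-4)$, then the leftover hash lemma gives $\pi(x,i)\ge3/4-1/8$.

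Estimate $\pi(x,i)$ by its empirical frequency, using one fixed random string of polynomial length for all $x$. By a union bound over the at most $2^m$ outputs of $C$, with probability $0.99$ all estimates are accurate to within $1/8$. For other $x$ the estimates are $0$. On the grid cell of $x$, let $f=2^i$ for the largest $i$ whose estimate is at least $1/2$, and let $f=0$ if there is no such $i$.

Then $f\le3k(x)$ on every cell, and $f\ge k(x)/32$ on good cells. So $f/\int f\ge p_C/96$ on good cells. The other cells meet $\{p_C\ge\alpha N\}$ in a set of $N$-measure at most $\eps_0/2$. Hence $f$ contains $N$ with weight $\alpha/96$, and Theorem~\ref{thm:main} applies.
\end{proof}

So, in our model of computation, a worst-case hardness proof whose instances come with samplers would also construct auxiliary-input one-way functions. Applebaum, Barak, and Xiao~\cite{ABX08} identified the same obstacle to proving NP-hardness of improper PAC learning.

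\subsection{The Small Error Regime}

\begin{proposition}\label{prop:small}
Suppose that $\dtv(p,N)\le\eps$. Given samples from $p$ and an oracle for its density, in time $\poly(n,1/\eps)$ we can find a Gaussian $G$ such that $\dtv(G,N)=O(\eps)$ with probability $0.9$.
\end{proposition}
\begin{proof}
We may assume that $\eps$ is small. The algorithm of~\cite{DKK16} finds a Gaussian $G_0$ with $\dtv(G_0,N)\le\eta=O(\eps\log^{3/2}(1/\eps))$, and $\eta^2=O(\eps)$. All norms below are taken under $G_0$.

For a mean-zero quadratic polynomial $q$ of small $L^2$ norm, let $G_q\propto G_0e^q$. Since $q$ has subexponential tails, $\|G_q/G_0-1-q\|_1=O(\|q\|_2^2)$. For nearby Gaussians, total variation distance is comparable to the distance between the whitened parameters~\cite{AAL23}. So $N=G_{q^*}$ for some $q^*$ with $\|q^*\|_2=O(\eta)$. Put $y=\min(p/G_0,2)-1$. Then
$$\|y-q^*\|_1\le\|p/G_0-1-q^*\|_1+\|(q^*-1)_+\|_1=O(\eps).$$
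Minimize $\|y-q\|_1$ to within $\eps$ over mean-zero quadratics with $\|q\|_2\le1$. This is a convex problem in $O(n^2)$ dimensions, and $\poly(n/\eps)$ samples from $G_0$ suffice to solve it. The result $\wh q$ has $\|\wh q-q^*\|_1=O(\eps)$. By hypercontractivity, the $L^1$ and $L^2$ norms of quadratics are comparable, so $\|\wh q\|_2=O(\eta)$. Hence $\dtv(G_{\wh q},N)=O(\eps+\eta^2)=O(\eps)$.
\end{proof}

\end{document}
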